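# Rotation-invariant numerical shadows by doubling an angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunkl, Gawron, Holbrook, Puchała and Życzkowski found the moments of the numerical shadow of a matrix, characterized the rotation-invariant shadows, and computed their densities. We give a short geometric proof of these results, with arbitrary eigenvalue multiplicities. The main step shows that every rotation-invariant shadow in dimension $N$ is an explicit mixture of planar projections of round $N$-spheres. It rests on the identity $2\sin\varphi\cos\varphi=\sin2\varphi$.

## 1. Statements and previous work

Let $N\ge2$, let $A\in M_N(\mathbb C)$, and let $u$ be uniform on the unit sphere of $\mathbb C^N$. The *numerical shadow* $P_A$ is the law of $Z=u^*Au$. Put
$$H=\tfrac12(A+A^*),\qquad D_A(s,t)=\det(I-sA-tA^*),$$
and let $T_{k,j}(A)$ be the coefficient of $s^jt^{k-j}$ in $\operatorname{tr}\big((sA+tA^*)^k\big)$. Write $(a)_n=a(a+1)\cdots(a+n-1)$. For integers $1\le k\le N/2$ and for $0<v<1$, set
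$$R_{N,k}(v)=\frac{\Gamma(\frac N2)\Gamma(\frac{N+1}2)}{\Gamma(k)\Gamma(N-k-\frac12)}\,(1-v)^{N-k-\frac32}\;{}_2F_1\!\left(\tfrac{N+1}2-k,\tfrac N2-k;N-k-\tfrac12;1-v\right).$$
Set $R_{N,k}(v)=0$ for $v\ge1$.

The paper [1] does not label one statement as its main theorem. We prove its central chain of results, from the moment formula in Section 5 to the general density formula in Section 8.

**Theorem 1** ([1], Proposition 5.3, Section 6, Propositions 8.3 and 8.9).

**(a)** *For small $s,t\in\mathbb C$,*
$$\sum_{j,k\ge0}\frac{(N)_{j+k}}{j!\,k!}\,\mathbb E\big[Z^j\bar Z^k\big]\,s^jt^k=\frac1{D_A(s,t)}.$$

**(b)** *For $A,A'\in M_N(\mathbb C)$,*
$$P_A=P_{A'}\iff D_A=D_{A'}\iff T_{k,j}(A)=T_{k,j}(A')\ \text{ for }0\le j\le k\le N.$$
*The shadow $P_A$ is rotation invariant if and only if $D_A$ is a polynomial in $st$. This holds if and only if $A$ is nilpotent and $T_{k,j}(A)=0$ for $k/2<j<k\le N$.*

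**(c)** *Suppose $A\ne0$ and $P_A$ is rotation invariant. Let $\lambda_1,\dots,\lambda_p$ be the positive eigenvalues of $H$, repeated according to multiplicity. Let $\mu_i$ be their distinct values, with multiplicities $k_i$. Define $\alpha_{ik}$ by*
$$\prod_{j=1}^p\frac1{1-t\lambda_j^2}=\sum_i\sum_{k=1}^{k_i}\frac{\alpha_{ik}}{(1-t\mu_i^2)^k}.\tag{1}$$
*Then $P_A$ has planar density $f(|z|)$, where*
$$f(r)=\frac1\pi\sum_i\sum_{k=1}^{k_i}\frac{\alpha_{ik}}{\mu_i^2}\,R_{N,k}\!\left(\frac{r^2}{\mu_i^2}\right),\qquad r>0.\tag{2}$$

### Known proofs

In [1], part (a) is proved by Schur triangularization, integration of monomials over the sphere, and a combinatorial argument that removes the off-diagonal terms. Issa, Abbas and Mourad [4] use the same method. For (c), the authors of [1] introduce the hypergeometric densities and check their moments by Gauss's summation theorem.

Gallay and Serre [2] give a different route to the density, valid for general matrices. They identify the one-dimensional projections of $P_A$ as B-splines and invert the Radon transform. In the radial case this amounts to Abel inversion. To reach (2) that way, one must still expand the spline at its possibly repeated knots and evaluate the inversion integral.

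These are the two routes to the density that I know. Among recent papers, Zhang [5] rederives the Hermitian and $2\times2$ shadows, and Johnson [6] quotes the equality criterion in (b) from [1].

### What is new

The new ingredient is the following representation, which I have not found in the literature, together with its proof. Here $S^d$ is the unit sphere of $\mathbb R^{d+1}$.

**Theorem 2.** *Under the hypotheses of Theorem 1(c), we have $1\le p\le N/2$. Let $x\in S^{N-1}$ and $y\in S^N$ be independent and uniform, and put*
$$Q=\sum_{j=1}^p\lambda_j^2\,(x_{2j-1}^2+x_{2j}^2).$$
*Then*
$$Z\ \overset{d}{=}\ \sqrt Q\,(y_1+iy_2).\tag{3}$$
*Consequently $P_A$ has planar density $f(|z|)$, where*
$$f(r)=\frac1\pi\,\mathbb E\,\kappa(r^2,Q),\qquad
\kappa(v,q)=\begin{cases}\dfrac{N-1}{2q}\Big(1-\dfrac vq\Big)^{\frac{N-3}2},&0<v<q,\\[1mm]0,&\text{otherwise.}\end{cases}\tag{4}$$

Thus $P_A$ is the shadow of a hollow $N$-sphere of random radius $\sqrt Q$. Formula (4) has no cancellation and does not distinguish simple from repeated eigenvalues. We deduce (2) from it by evaluating one beta integral. The proof needs no triangularization, monomial integration, hypergeometric summation, splines, or Radon or Abel inversion.

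Several ingredients are borrowed. For $N=2$ the sphere picture goes back to Davis [7]; see also [1, Section 2]. Our angle doubling is modelled on the Hopf map that underlies that case. The use of the partial fractions (1) comes from [1], where $R_{N,1}$ is also recognized, through its moments, as the density of a product of beta variables. The two facts in Section 2 are classical. Versions of the second appear in [3, Section 2] and [4, Corollary 3.1].

## 2. Two facts about spheres

**Polar coordinates.** Write a uniform point of $S^{m+n-1}\subset\mathbb R^m\times\mathbb R^n$ as $(\xi\cos\varphi,\eta\sin\varphi)$, with unit vectors $\xi,\eta$ and $0\le\varphi\le\pi/2$. Then $\xi,\eta,\varphi$ are independent, $\xi$ and $\eta$ are uniform, and
$$\varphi\ \text{ has density proportional to }\ \cos^{m-1}\varphi\,\sin^{n-1}\varphi.\tag{P}$$
Indeed, Lebesgue measure on $\mathbb R^m\times\mathbb R^n$ is $\rho_1^{m-1}\rho_2^{n-1}\,d\rho_1\,d\rho_2\,d\xi\,d\eta$, and we substitute $(\rho_1,\rho_2)=(\rho\cos\varphi,\rho\sin\varphi)$.

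Equivalently, $\cos^2\varphi$ has the law $\mathrm{Beta}(m/2,n/2)$. The case $(m,n)=(1,N)$ says that the polar angle $\psi\in[0,\pi]$ on $S^N$ has density proportional to $\sin^{N-1}\psi$.

**Volume of an ellipsoid.** If $M$ is a real symmetric $d\times d$ matrix with $\|M\|<1$, and $x$ is uniform on $S^{d-1}$, then
$$\mathbb E\,(1-x^TMx)^{-d/2}=\det(I-M)^{-1/2}.\tag{V}$$
Both sides equal the volume of $\{w:w^T(I-M)w\le1\}$ divided by the volume of the unit ball. The left side computes it in polar coordinates, since the radius in direction $x$ is $(1-x^TMx)^{-1/2}$. The right side is the product of the semiaxes.

## 3. Proof of Theorem 1(a) and (b)

**(a)** A Hermitian form on $\mathbb C^N$ is a real quadratic form on $\mathbb R^{2N}$ with the same eigenvalues, each with doubled multiplicity. Applied to $sA+\bar sA^*$, identity (V) therefore reads
$$\mathbb E\,(1-sZ-\bar s\bar Z)^{-N}=\frac1{D_A(s,\bar s)}.$$
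The binomial series now gives (a) for $t=\bar s$. This suffices, because the coefficients of a convergent power series in $s,\bar s$ are recovered by applying $\partial_s^j\partial_{\bar s}^k$ at $0$.

**(b)** By the Stone–Weierstrass theorem, a compactly supported measure is determined by its moments. So (a) gives the first equivalence. The homogeneous parts of $D_A$ are, up to sign, the coefficients of the characteristic polynomial of $sA+tA^*$. Newton's identities therefore give the second.

Now take $A'=e^{i\theta}A$. This multiplies the coefficient of $s^jt^l$ in $D_A$ by $e^{i(j-l)\theta}$, and it multiplies $T_{k,j}$ by $e^{i(2j-k)\theta}$. Hence rotation invariance is equivalent to $D_A$ being a polynomial in $st$. It is also equivalent to $T_{k,j}=0$ whenever $k\le N$ and $2j\ne k$. Finally, $T_{k,k-j}=\overline{T_{k,j}}$, and the numbers $T_{k,k}=\operatorname{tr}A^k$ vanish for $1\le k\le N$ exactly when $A$ is nilpotent. ∎

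## 4. Proof of Theorem 2

By (b), the polynomial $\det(I-tH)=D_A(t/2,t/2)$ is even. So the eigenvalues of $H$ are $\pm\lambda_1,\dots,\pm\lambda_p$ and $N-2p$ zeros. We have $p\ge1$, since otherwise $A$ would be skew-Hermitian and nilpotent, hence zero.

It follows that $H$ is unitarily similar to $iK$, where $K$ is the real skew-symmetric matrix
$$K=\bigoplus_{j=1}^p\begin{pmatrix}0&-\lambda_j\\ \lambda_j&0\end{pmatrix}\oplus0_{N-2p}.$$
Note that $|Kx|^2=Q$.

Split $u$ into real and imaginary parts, $u=x\cos\varphi+i\eta\sin\varphi$, as in (P) with $m=n=N$. By unitary invariance and the skew-symmetry of $K$,
$$\operatorname{Re}Z=u^*Hu\ \overset d=\ u^*(iK)u=2\cos\varphi\sin\varphi\;\eta^TKx=(Kx)\cdot(\eta\sin2\varphi).$$
The density of $\varphi$ is proportional to $(\cos\varphi\sin\varphi)^{N-1}$, hence to $\sin^{N-1}2\varphi$. **So $2\varphi$ has the law of the polar angle on $S^N$.** Therefore
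$$y=(\eta\sin2\varphi,\ \cos2\varphi)$$
is uniform on $S^N$ and independent of $x$. Conditioning on $x$ and rotating $y$, we get
$$\operatorname{Re}Z\ \overset d=\ (Kx,0)\cdot y\ \overset d=\ |Kx|\,y_1=\sqrt Q\,y_1 .$$
Both sides of (3) have rotation-invariant laws, and their real parts have the same law. Hence all their one-dimensional projections agree in law, and their characteristic functions coincide. This proves (3).

By (P) with $(m,n)=(2,N-1)$, the variable $y_1^2+y_2^2$ has density $\kappa(\cdot,1)$. Since $Q>0$ almost surely, $|Z|^2$ has density $h(v)=\mathbb E\,\kappa(v,Q)$. A rotation-invariant variable whose squared modulus has density $h$ has planar density $h(|z|^2)/\pi$. This proves (4). ∎

## 5. Proof of Theorem 1(c)

For $k\le N/2$, put $X_k=x_1^2+\dots+x_{2k}^2$. For small real $t$, identity (V) with $d=N$ gives
$$\mathbb E\,(1-tQ)^{-N/2}=\prod_j(1-t\lambda_j^2)^{-1},\qquad \mathbb E\,(1-t\mu_i^2X_k)^{-N/2}=(1-t\mu_i^2)^{-k}.$$
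Comparing coefficients of $t$ in (1) shows that the two compactly supported measures
$$\operatorname{Law}(Q)\qquad\text{and}\qquad\sum_{i,k}\alpha_{ik}\operatorname{Law}(\mu_i^2X_k)$$
have the same moments. They are therefore equal. Also $\kappa(v,\mu^2q)=\mu^{-2}\kappa(v/\mu^2,q)$. So (2) follows from (4) once we show that
$$\mathbb E\,\kappa(v,X_k)=R_{N,k}(v).\tag{5}$$

Both sides vanish for $v\ge1$, so let $0<v<1$. Put $\beta=N/2-k$ and $\gamma=(N-1)/2$. If $\beta=0$, then $X_k=1$ and both sides equal $\gamma(1-v)^{\gamma-1}$.

If $\beta>0$, then $X_k$ has law $\mathrm{Beta}(k,\beta)$ by (P). With $B$ denoting the beta function, the substitution $q=1-(1-v)\tau$ gives
$$\begin{aligned}
\mathbb E\,\kappa(v,X_k)&=\frac\gamma{B(k,\beta)}\int_v^1(q-v)^{\gamma-1}(1-q)^{\beta-1}q^{-\beta-\frac12}\,dq\\
&=\frac{\gamma\,(1-v)^{\beta+\gamma-1}}{B(k,\beta)}\int_0^1\tau^{\beta-1}(1-\tau)^{\gamma-1}\big(1-(1-v)\tau\big)^{-\beta-\frac12}\,d\tau\\
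&=\frac{\gamma\,B(\beta,\gamma)}{B(k,\beta)}\,(1-v)^{\beta+\gamma-1}\sum_{n\ge0}\frac{(\beta+\frac12)_n(\beta)_n}{(\beta+\gamma)_n\,n!}(1-v)^n .
\end{aligned}$$
In the last step we expanded the final factor by the binomial series and integrated its positive terms. The result is the definition of $R_{N,k}(v)$, since
$$\beta+\gamma=N-k-\tfrac12,\qquad \frac{\gamma\,B(\beta,\gamma)}{B(k,\beta)}=\frac{\Gamma(\frac N2)\Gamma(\frac{N+1}2)}{\Gamma(k)\Gamma(\beta+\gamma)}.$$
This proves (5) and completes the proof of Theorem 1. ∎

## 6. Consequences

We first recover the other forms of the density given in [1]. Write $F_N=R_{N,1}$.

**Simple eigenvalues** ([1], Proposition 8.5). If the $\lambda_j$ are distinct, the coefficient of $(1-t\lambda_k^2)^{-1}$ in (1) is $\prod_{j\ne k}(1-\lambda_j^2/\lambda_k^2)^{-1}$. Let
$$\chi(w)=\det(wI-H)=w^{N-2p}\prod_j(w^2-\lambda_j^2).$$
Then (2) becomes
$$f(r)=\frac1\pi\sum_{k=1}^p\frac{\lambda_k^{2p-4}}{\prod_{j\ne k}(\lambda_k^2-\lambda_j^2)}\,F_N\!\Big(\frac{r^2}{\lambda_k^2}\Big)
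=\frac2\pi\sum_{k=1}^p\frac{\lambda_k^{N-3}}{\chi'(\lambda_k)}\,F_N\!\Big(\frac{r^2}{\lambda_k^2}\Big).\tag{6}$$

**Jordan blocks** ([1], Proposition 7.3). A diagonal unitary conjugates the nilpotent Jordan block $J_N$ to $e^{i\theta}J_N$, so its shadow is rotation invariant. The tridiagonal recurrence $\chi_N=w\chi_{N-1}-\frac14\chi_{N-2}$, with $\chi_0=1$ and $\chi_1=w$, gives
$$\chi_N(\cos\theta)=\frac{\sin(N+1)\theta}{2^N\sin\theta}.$$
Hence $\lambda_k=\cos\theta_k$, where $\theta_k=k\pi/(N+1)$ and $1\le k\le\lfloor N/2\rfloor$. Differentiating at $\theta_k$ and using (6), we obtain
$$f(r)=\frac{2^{N+1}}{\pi(N+1)}\sum_{k=1}^{\lfloor N/2\rfloor}(-1)^{k-1}\sin^2\theta_k\,\cos^{N-3}\theta_k\;F_N\!\Big(\frac{r^2}{\cos^2\theta_k}\Big).$$

**Divided differences** ([1], Proposition 8.12). Put $c_j=\lambda_j^{-2}$ and $g(c)=F_N(r^2c)$. In divided-difference notation, (6) says
$$f(r)=\frac{(-1)^{p-1}}\pi\,c_1\cdots c_p\;g[c_1,\dots,c_p].\tag{7}$$
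As in [1], repeated eigenvalues are handled by a limit. Our computation gives the density of the right side of (3) for any positive $\lambda_j$, and that random variable depends continuously on them. Since $F_N$ is smooth on $(0,1)$ and on $(1,\infty)$, the right side of (7) converges as nodes coalesce, locally uniformly for $r\notin\{0,\lambda_1,\dots,\lambda_p\}$. So (7), with confluent divided differences, gives the density in all cases.

Finally, the positive formula (4) displays properties that the signed sum (2) hides.

**Corollary 3.** *Under the hypotheses of Theorem 1(c), let $N\ge3$. Then $f$ is nonincreasing on $(0,\infty)$ and is positive exactly on $(0,\max_j\lambda_j)$. Moreover*
$$f(0+)=\frac{N-1}{2\pi}\,\mathbb E\,Q^{-1},$$
*and this is finite if and only if $p\ge2$.*

*Proof.* For $N\ge3$, the kernel $\kappa(v,q)$ is nonincreasing in $v>0$. The event $Q>r^2$ has positive probability exactly when $r<\max_j\lambda_j$. The limit follows by monotone convergence. Finally, $Q$ lies between two positive multiples of $X_p$. Either $X_p$ has law $\mathrm{Beta}(p,N/2-p)$, or $2p=N\ge4$ and $X_p=1$. So $\mathbb E\,X_p^{-1}$ is finite exactly when $p\ge2$. ∎
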